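# A SHORT PROOF THAT LIGHT TAILS PREVENT CLUSTERING OF FALSE DISCOVERIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarke and Hall (2009) showed that, when test statistics form a moving average with nonnegative weights and light-tailed disturbances, false discoveries do not cluster and have the same Poisson limit as under independence. We give a short proof in which the tail of the moving average is never evaluated. It uses one inequality for a pair of disturbances, and the fact that a finite nonempty set of integers differs from its translates. Exponential and lighter tails are handled together, and ties among the weights need no attention. The argument also shows that, if the moving sum of two disturbances does not cluster, then no finite moving average with nonnegative weights does. An intermediate assertion in the original theorem fails for exponential tails, and we determine exactly when it is valid.

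**1. Introduction.** Procedures for testing many hypotheses are usually calibrated as if the test statistics were independent. The danger is that neighboring statistics may cross the critical level together, so that false discoveries arrive in groups. The main result of Clarke and Hall (2009), their Theorem 3.3 together with the Poisson limit in their Theorem 3.2, shows that this danger vanishes asymptotically in a natural model. The statistics form a finite moving average with nonnegative weights, and the density of the disturbances decays like $\exp(-Cx^\gamma)$, with $\gamma\ge1$.

Their proof determines the tail of a general weighted sum of disturbances. For $\gamma>1$ this takes a multivariate Laplace approximation and a constrained minimization. For $\gamma=1$ it takes a different calculation, in which equal weights are grouped and powers of $x$ are followed through multiple integrals. A construction with blocks and spacers then gives the Poisson limit.

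In this paper the tail calculations are replaced by an argument about the order of the weights. Suppose the statistic $X_0$ is large. Then some disturbance is large. When tails are light it is cheaper for two disturbances to share a load than for one to carry it, so every disturbance with at least as much weight is large too. The large disturbances therefore occupy the positions of the $m$ greatest weights in $X_0$, for some $m\ge1$. If $X_j$ is also large, they occupy the positions of the $m$ greatest weights in $X_j$ as well. But the second set is the first shifted by $j$, so the two cannot agree.

We never need to know the value of $m$, the size of the large disturbances, or the probability that $X_0$ is large. These are the features that distinguish $\gamma=1$ from $\gamma>1$, which is why one argument serves for both. The density enters only in checking a condition on the sum of two disturbances. The only result quoted, beyond elementary probability, is the continuity theorem for Laplace functionals. We do not revisit Clarke and Hall's complementary results on heavy tails and highly correlated Gaussian processes.

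Extremes of moving averages have a long history. Closest to the present problem, Rootzén (1986) developed the theory for possibly infinite moving averages whose disturbances have smooth tails of type $\exp(-x^\gamma)$, and Klüppelberg and Lindner (2005) extended the case $\gamma>1$ to a wider class of densities. The usual route in this setting is to bound $P(X_0>x,X_j>x)$ by $P(X_0+X_j>2x)$ and compare the tails of two weighted sums. It too needs those tails to be evaluated, separately for $\gamma>1$ and $\gamma=1$.

Among other related work, Davis and Resnick (1985, 1988) treated disturbances for which clusters do occur; Zhang et al. (2023) related the extremal dependence of two linear forms in exponential-tailed variables to the positions of their largest coefficients; and Beck, Blath and Scheutzow (2015) described the opposite, "single big jump" behavior by asking which summands remain tight when a sum is conditioned to be large, a viewpoint we also take. We have not found Theorem 3.1 below, or its proof, in the literature.

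The passage from absence of clustering to a Poisson limit is classical; see Watson (1954) and Leadbetter, Lindgren and Rootzén (1983). We include a brief proof, for which no novelty is claimed. It is a recursion of a familiar kind [compare Novak (2011)], with the error terms of the Chen–Stein method [Arratia, Goldstein and Gordon (1989)].

**2. Error rates and their Poisson approximations.** Let $X_1,\ldots,X_\nu$ be test statistics taken from a stationary sequence, and suppose that every null hypothesis is true. Fix $\beta>0$ and an integer $d\ge1$. Let the critical levels $\infty=t_0>t_1>\cdots>t_d$ depend on $\nu$ in such a way that

$$
P(X_0>t_s)=s\beta\nu^{-1}+o(\nu^{-1}),\qquad 1\le s\le d. \tag{2.1}
$$

Given $T>0$, and writing $\delta_u$ for unit mass at $u$, define point processes on $[0,T]$ by

$$
\xi_s=\sum_{1\le i\le T\nu}I(t_s<X_i\le t_{s-1})\,\delta_{i/\nu}.
$$

Thus $\xi_1$ records where the level $t_1$ is exceeded. The property to be established is that, for each $T>0$ and as $\nu\to\infty$,

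$$
\xi_1,\ldots,\xi_d\ \text{ converge jointly in law to independent Poisson processes of intensity }\beta. \tag{2.2}
$$

Let $N^{(s)}$ count the indices $1\le i\le\nu$ with $X_i>t_s$, and let $Y_1,\ldots,Y_d$ be independent Poisson variables with mean $\beta$. With $T=1$, (2.2) gives

$$
P(N^{(1)}\ge d)\to P(Y_1\ge d),
$$

$$
P(N^{(s)}\ge s\text{ for }1\le s\le d)\to P(Y_1+\cdots+Y_s\ge s\text{ for }1\le s\le d).
$$

These are the limits used to calibrate generalized family-wise error rate and false-discovery rate for independent tests. They appear as (2.4) and (2.7) in Clarke and Hall (2009).

**3. Conditions that rule out clustering.**

3.1. *The model.* Let $\varepsilon$, $\varepsilon'$ and $\varepsilon_i$, for $i\in\mathbb Z$, be independent and identically distributed. Put

$$
X_i=\sum_k\theta_k\varepsilon_{i+k},\qquad\text{where }\mathcal K=\{k:\theta_k\ne0\}\text{ is finite and nonempty}. \tag{3.1}
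$$

The weight of $\varepsilon_k$ in $X_j$ is therefore $\theta_{k-j}$. We say there is no clustering if $X_0$ is unbounded above and

$$
\text{for each }j\ge1,\qquad P(X_j>x\mid X_0>x)\to0\quad\text{as }x\to\infty. \tag{3.2}
$$

By stationarity and the union bound, this is equivalent to Clarke and Hall's requirement that $P(X_i>x\text{ for some }1\le|i|\le i_0\mid X_0>x)\to0$ for each $i_0$.

3.2. *Two disturbances decide the question.* Write $G(x)=P(\varepsilon>x)$, and consider the condition

$$
\text{for each }v>0,\qquad G(x-v)=o\{P(\varepsilon+\varepsilon'>x)\}\quad\text{as }x\to\infty. \tag{3.3}
$$

THEOREM 3.1. *Suppose $G(x)>0$ for all $x$. If (3.3) holds, then every process (3.1) with nonnegative weights satisfies (3.2). Conversely, if the process $X_i=\varepsilon_i+\varepsilon_{i+1}$ satisfies (3.2), then (3.3) holds.*

THEOREM 3.2. *For a process (3.1), with weights of either sign, (2.1) and (3.2) imply (2.2).*

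Condition (3.3) fails for Pareto-type tails, since there $P(\varepsilon+\varepsilon'>x)\le2G(x/2)=O\{G(x)\}$. Theorem 3.1 thus also shows that heavy tails can produce clusters.

3.3. *Light tails give no clustering.* The assumptions of Clarke and Hall (2009) are that $\varepsilon$ has a density $f$ which, as $x\to\infty$, satisfies either

$$
f(x)=\exp\{-Cx^\gamma+o(x^\gamma)\},\qquad C>0,\ \gamma>1, \tag{3.4}
$$

or

$$
f(x)\sim C_1x^{C_2}e^{-Cx},\qquad C,C_1>0,\ C_2\ge0. \tag{3.5}
$$

Nothing is assumed about the lower tail. Their main result is the following.

THEOREM 3.3. *Let $X_i$ be given by (3.1), with nonnegative weights, and assume (3.4) or (3.5). Then (3.2) holds, and so does (2.2) for any levels satisfying (2.1).*

3.4. *The intermediate condition of Clarke and Hall.* The original theorem contains a further assertion, labeled (3.6) in that paper too, which serves there as a step toward (3.2). Put

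$$
\mathcal K^{(j)}=\mathcal K\cap(\mathcal K+j),\qquad S_j=\sum_{k\in\mathcal K^{(j)}}\theta_k\varepsilon_k,\qquad R_j=X_0-S_j.
$$

The assertion is that

$$
\text{for each }v>0\text{ and }j\ne0,\qquad P(S_j>x-v)=o\{P(X_0>x)\}\quad\text{as }x\to\infty. \tag{3.6}
$$

As Clarke and Hall showed, this implies (3.2). Indeed, $R_j$ is independent of $X_j$, so $P(X_0>x,X_j>x)\le P(S_j>x-v)+P(R_j>v)P(X_0>x)$, and $v$ may be taken arbitrarily large.

However, (3.6) can fail under (3.5). Let $\varepsilon$ be standard exponential and $X_0=2\varepsilon_0+\varepsilon_1$. Then $S_{-1}=2\varepsilon_0$, and for $x>v$,

$$
\frac{P(S_{-1}>x-v)}{P(X_0>x)}=\frac{e^{-(x-v)/2}}{2e^{-x/2}-e^{-x}}\to\tfrac12e^{v/2}.
$$

Our proof of Theorem 3.3 does not use (3.6). The next result recovers that assertion in every case of the original theorem in which it is true.

THEOREM 3.4. *Let $X_i$ be given by (3.1), with nonnegative weights. Under (3.4), property (3.6) holds. Under (3.5), it holds if and only if, for each $j\ne0$, some index of maximal weight lies outside $\mathcal K^{(j)}$.*

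**4. Technical arguments.**

4.1. *Proof of Theorem 3.1.* Assume (3.3), and let the weights be nonnegative.

*Step 1: A large disturbance is accompanied by any other of at least equal weight.* We claim that, if $0<\theta_k\le\theta_\ell$, then for any $K,\eta>0$ there exists $L$ such that

$$
P(X_0>x,\ \varepsilon_k>L,\ \varepsilon_\ell\le K)\le\eta\,P(X_0>x)\qquad\text{for all }x. \tag{4.1}
$$

If $k=\ell$, take $L=K$. Otherwise rescale so that $\theta_k=1$ and $\theta_\ell=b\ge1$. Splitting according to the sign of $\varepsilon'$ gives $P(\varepsilon+\varepsilon'>y)\le P(\varepsilon+b\varepsilon'>y)+G(y)$. Hence, by (3.3),

$$
G(y-bK)=o\{P(\varepsilon+b\varepsilon'>y)\}\qquad\text{as }y\to\infty. \tag{4.2}
$$

Choose $L$ so that $G(z-bK)\le\eta P(\varepsilon+b\varepsilon'>z)$ whenever $z\ge L+bK$. For any real $y$, taking $z=\max(y,L+bK)$ gives

$$
P(\varepsilon_k+b\varepsilon_\ell>y,\ \varepsilon_k>L,\ \varepsilon_\ell\le K)\le G(z-bK)\le\eta\,P(\varepsilon_k+b\varepsilon_\ell>y).
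$$

Condition on the other disturbances, put $y=x-\sum_{i\ne k,\ell}\theta_i\varepsilon_i$, and take expectations. This proves (4.1).

*Step 2: No set of large disturbances suits both $X_0$ and $X_j$.* Fix $j\ge1$. For an event $B$ and an integer $k$, define

$$
Q(B)=\limsup_{x\to\infty}\frac{P(B\cap\{X_0>x,\ X_j>x\})}{P(X_0>x)},\qquad q_k=\lim_{L\to\infty}Q(\varepsilon_k>L).
$$

The function $Q$ is monotone and finitely subadditive. Let $A=\{k:q_k>0\}$. If $\varepsilon_k$ has weight zero in $X_0$ or in $X_j$, then $Q(\varepsilon_k>L)\le G(L)$ by independence, so $k\notin A$. In particular, $A$ is finite.

Suppose $k\in A$ and $\theta_k\le\theta_\ell$. By (4.1), $q_k\le Q(\varepsilon_\ell>K)+\eta$ for all $K,\eta>0$. Thus $q_k\le q_\ell$, and $\ell\in A$. The same reasoning applies with $X_j$ in place of $X_0$. Therefore

$$
k\in A\text{ and }\ell\notin A\qquad\text{imply}\qquad\theta_k>\theta_\ell\ \text{ and }\ \theta_{k-j}>\theta_{\ell-j}. \tag{4.3}
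$$

Suppose $A$ is nonempty, with least element $a$ and greatest element $c$. The first inequality in (4.3), with $(k,\ell)=(c,a-j)$, gives $\theta_c>\theta_{a-j}$. The second, with $(k,\ell)=(a,c+j)$, gives $\theta_{a-j}>\theta_c$. This contradiction shows that every $q_k$ is zero.

Finally, once $x>L\sum_k\theta_k$, the event $X_0>x$ forces $\varepsilon_k>L$ for some $k\in\mathcal K$. Hence

$$
\limsup_{x\to\infty}P(X_j>x\mid X_0>x)\le\sum_{k\in\mathcal K}Q(\varepsilon_k>L).
$$

Letting $L\to\infty$ gives (3.2).

For the converse, note that if $X_i=\varepsilon_i+\varepsilon_{i+1}$, then $P(X_0>x,X_1>x)\ge G(v)^2G(x-v)$. So (3.2) implies (3.3). $\square$

4.2. *Proof of Theorem 3.2.* Point processes $\xi^{(\nu)}$ on a compact metric space converge in law to $\xi$ if and only if $E\exp(-\int g\,d\xi^{(\nu)})\to E\exp(-\int g\,d\xi)$ for every continuous $g\ge0$ [Resnick (1987), Proposition 3.19]. We use this on $[0,T]\times\{1,\ldots,d\}$.

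Let $g_1,\ldots,g_d\ge0$ be continuous on $[0,T]$, and put $n=\lfloor T\nu\rfloor$. For $1\le i\le n$, define

$$
Z_i=\sum_{s=1}^d\{1-e^{-g_s(i/\nu)}\}\,I(t_s<X_i\le t_{s-1}),\qquad W_i=\prod_{h=1}^i(1-Z_h),
$$

and set $Z_i=0$ and $W_i=1$ for $i\le0$. Then $0\le Z_i\le I(X_i>t_d)$ and $W_n=\exp(-\sum_s\int g_s\,d\xi_s)$. We must show that

$$
EW_n\to e^{-\lambda},\qquad\text{where }\lambda=\beta\sum_{s=1}^d\int_0^T\{1-e^{-g_s(u)}\}\,du.
$$

Let $r=\max\mathcal K-\min\mathcal K$. Then $Z_i$ is independent of $W_{i-r-1}$, and $D_i=W_{i-r-1}-W_{i-1}$ lies between $0$ and $\sum_{j=1}^rZ_{i-j}$. Consequently,

$$
\begin{aligned}
|EW_i-(1-EZ_i)EW_{i-1}|&=|\operatorname{cov}(Z_i,D_i)|\\
&\le\sum_{j=1}^r\{P(X_0>t_d,X_j>t_d)+P(X_0>t_d)^2\}.
\end{aligned}
$$

This bound does not depend on $i$. Since $t_d\to\infty$, it is $o(\nu^{-1})$ by (2.1) and (3.2). Each factor $1-EZ_i$ lies in $[0,1]$, so iteration gives

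$$
EW_n=\prod_{i=1}^n(1-EZ_i)+o(1).
$$

By (2.1), $\max_iEZ_i=O(\nu^{-1})$ and, by convergence of Riemann sums, $\sum_iEZ_i\to\lambda$. The product therefore tends to $e^{-\lambda}$. $\square$

4.3. *Proof of Theorem 3.3.* By Theorems 3.1 and 3.2, it is enough to check (3.3).

Under (3.4), integration gives $G(x)=\exp\{-Cx^\gamma+o(x^\gamma)\}$. Hence

$$
\frac{G(x-v)}{P(\varepsilon+\varepsilon'>x)}\le\frac{G(x-v)}{G(x/2)^2}=\exp\{-C(1-2^{1-\gamma})x^\gamma+o(x^\gamma)\}\to0.
$$

Under (3.5), $G(x)\sim C^{-1}C_1x^{C_2}e^{-Cx}$, so Fatou's lemma gives

$$
\liminf_{x\to\infty}\frac{P(\varepsilon+\varepsilon'>x)}{G(x-v)}=\liminf_{x\to\infty}E\,\frac{G(x-\varepsilon')}{G(x-v)}\ge E\,e^{C(\varepsilon'-v)}=\infty.
$$

This completes the proof of the main result. $\square$

4.4. *Proof of Theorem 3.4.* First we prove (3.6) in the stated cases. Fix $j\ne0$. The set $\mathcal K\setminus\mathcal K^{(j)}$ is nonempty. Choose $\ell$ in it, with $\theta_\ell$ maximal in the case of (3.5).

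Then (4.1) holds for every $k\in\mathcal K$. Under (3.5) this is because $\theta_k\le\theta_\ell$. Under (3.4), note that Step 1 used $b\ge1$ only to obtain (4.2). That relation now holds for all $b>0$, because

$$
P(\varepsilon+b\varepsilon'>y)\ge G\{(1-p)y\}\,G(py/b),
$$

and $(1-p)^\gamma+(p/b)^\gamma<1$ for small $p>0$.

For large $x$, the event $X_0>x$ forces $\varepsilon_k>L$ for some $k\in\mathcal K$. Summing (4.1) over $k\in\mathcal K$, with a common $L$, we obtain $P(X_0>x,\varepsilon_\ell\le K)=o\{P(X_0>x)\}$ for each $K$. Since $R_j$ is unbounded above, we can choose $K$ so that $P(R_j>v,\varepsilon_\ell\le K)>0$. As $S_j$ is independent of $(R_j,\varepsilon_\ell)$,

$$
P(S_j>x-v)\,P(R_j>v,\ \varepsilon_\ell\le K)\le P(X_0>x,\ \varepsilon_\ell\le K)=o\{P(X_0>x)\}.
$$

This proves (3.6).

Next assume (3.5), and suppose that for some $j\ne0$ the set $\mathcal K^{(j)}$ contains every index of maximal weight. Rescale so that this weight is 1, and write $y_+=\max(y,0)$. All weights in $R_j$ are less than 1, so $E\exp\{C(R_j)_+\}<\infty$.

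On the whole real line, $G(y)$ lies between two positive multiples of $(1+y_+)^{C_2}e^{-Cy_+}$. Hence, for a constant $M$, we have $G(y-z)\le Me^{Cz_+}G(y)$ for all real $y$ and $z$. Conditioning on all disturbances except one of weight 1, and using the independence of $S_j$ and $R_j$, we find that

$$
P(X_0>x)\le M\,E[\exp\{C(R_j)_+\}]\,P(S_j>x).
$$

Thus (3.6) fails. $\square$
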